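\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\Ez}{\mathrm{E}\,}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\artanh}{\mathop{\mathrm{artanh}}\nolimits}

\begin{document}
\title{Exact phase boundaries of the compressible Sherrington-Kirkpatrick spin-glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, rigorously and at all pressures, the zero-field boundaries between the paramagnetic, spin-glass and ferromagnetic phases of the compressible Sherrington-Kirkpatrick model, which had been studied in the replica-symmetric approximation. A sharp global bound on the free energy shows that the para-ferromagnetic transition is continuous exactly up to the tricritical point of the Landau expansion. Beyond it, we express the first-order line through one-dimensional Gaussian integrals. This line reaches a critical end point, and continues as a first-order border between the spin glass and the ferromagnet. At pressures that do not reverse the sign of the exchange, the spin glass and the ferromagnet meet instead at a continuous transition at $J_0=J$, and there is no re-entrance. In an applied field, a strong magneto-elastic coupling replaces the de Almeida-Thouless transition by a jump of the volume.
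\end{abstract}

\maketitle

\section{Introduction}

In mixed ferroelectric and antiferroelectric crystals of the KDP family, random competing interactions act together with lattice strain, and both glassy phases and first-order transitions are observed. With these systems in mind, Liarte, Salinas and Yokoi \cite{LSY} coupled the Sherrington-Kirkpatrick (SK) model \cite{SK} to a fluctuating volume. From expansions of the replica-symmetric (RS) equations they obtained three second-order borders and a tricritical point, and they also wrote down the de Almeida-Thouless (AT) condition \cite{AT}. Two difficulties remain in that treatment. The RS solution is incorrect in the glassy region. Moreover, an expansion in the order parameters cannot tell whether a distant state, with a different volume, has already become stable.

It has long been known that elasticity can make an Ising transition discontinuous \cite{Domb,BH}, and a similar concern has been raised for spin glasses on the basis of two-dimensional simulations \cite{MCN}. For the rigid SK model there is now a detailed rigorous theory. The Parisi formula has been proved \cite{Guerra,Tal}, extended to a ferromagnetic bias \cite{Chen}, and shown to be concave in the squared inverse temperature \cite{AC}. Lopatto has established the AT criterion and the structure of the Parisi measure \cite{L1,L2,L3}. Building on that work and on a criterion of Dey and Kang \cite{DK}, Pei \cite{Pei} has proved Toulouse's prediction \cite{Toul} of a vertical ferromagnetic boundary. These results locate the transitions at fixed volume. At fixed pressure one must also compare states of different volumes, and we know of no exact treatment of this problem.

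We carry out this comparison in the pressure ensemble. The main new tool is a quadratic upper bound on the ferromagnetic gain of free energy, valid at all volumes and with the optimal coefficient. We prove that the second-order paramagnetic borders and the tricritical point of \cite{LSY} are exact, and we correct the border between the spin-glass and ferromagnetic phases. We then obtain the exact first-order line and find a critical end point. Finally, we show that in a field the AT line can be pre-empted altogether. The results are collected in the Conclusions.

\section{The compressible SK model}

The Hamiltonian of \cite{LSY} is
\begin{equation}
\fl \mathcal{H}=-[1-\gamma(v-v_0)]\sum_{i<j}J_{ij}S_iS_j-H\sum_{i=1}^N S_i+\frac{kN}{2}(v-v_0)^2 .
\end{equation}
Here $S_i=\pm1$, $v$ is the volume per spin, $k>0$ and $\gamma\neq0$. The $J_{ij}$ are independent Gaussian variables of mean $J_0/N$ and variance $J^2/N$. At pressure $p$ and inverse temperature $\beta$, we put
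\begin{equation}
\fl t=\frac{1}{\beta J},\qquad j_0=\frac{J_0}{J},\qquad a=1+\frac{\gamma p}{k},\qquad b=\frac{J\gamma^2}{2k},\qquad h=\beta H .
\end{equation}
We allow any real $a$. Reversing the signs of $a$ and $j_0$ together gives an equivalent model, so we take $j_0\geq0$.

As in the effective four-spin Hamiltonian of \cite{LSY}, the volume is integrated over the real line. A restriction to $v>0$ changes nothing when the equilibrium volumes are positive, which is the case if $|\gamma|v_0$ is large enough. We replace $v$ by the effective coupling
\begin{equation}
K=\xi/t,\qquad \xi=1-\gamma(v-v_0).
\end{equation}
Completing a square, the partition function $Y=\int dv\,e^{-\beta pvN}\,\mathrm{Tr}\,e^{-\beta\mathcal H}$ becomes
\begin{equation}
\fl Y=\frac{t}{|\gamma|}\,e^{-\beta N(pv_0-p^2/2k)}\int dK\,\exp\left[-N\frac{(tK-a)^2}{4bt}\right]Z_N(K),
\end{equation}
where $Z_N(K)=\mathrm{Tr}\exp[(K/J)\sum_{i<j}J_{ij}S_iS_j+h\sum_iS_i]$ belongs to the rigid model.

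By Gaussian concentration and the results quoted below, $N^{-1}\ln Z_N(K)$ converges almost surely to a nonrandom limit $F(K)$. These functions are convex and their slopes stay bounded. The convergence is therefore uniform on compact sets, and the Gaussian factor controls the tails. Laplace's method gives the free energy $g$ per spin,
\begin{equation}
\fl -\beta g=-\beta\left(pv_0-\frac{p^2}{2k}\right)+\max_K\left[F(K)-\frac{(tK-a)^2}{4bt}\right],
\label{g}
\end{equation}
and shows that the Gibbs law of $K$ concentrates on the maximizers. We call them equilibria. Writing $D(K)=F(K)-\ln2-K^2/4$, they are the maximizers of
\begin{equation}
\Psi(K)=D(K)+\frac{2aK-(t-b)K^2}{4b}.
\label{Psi}
\end{equation}

We use four known results on the rigid model. The symbol $\mathrm E$ denotes an average over a standard Gaussian variable $z$.

\medskip\noindent
(R1) For $j_0=0$, the limit $F=f(K,h)$ is given by the Parisi formula \cite{Guerra,Tal}. It is convex, and even in each variable. Its derivative in $K$ exists and equals $K(1-Q)/2$, where $Q$ is the second moment of the Parisi measure \cite{Pan}. The state is called RS if this measure is a point mass.

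\medskip\noindent
(R2) Let $\psi(h,r)=\Ez\ln\cosh(h+\sqrt r\,z)-r/2$. For $K\neq0$, Guerra's bound \cite{Guerra} reads
\begin{equation}
f(K,h)-\ln2-\frac{K^2}{4}\leq R(K,h):=\min_{r\geq0}\left[\psi(h,r)+\frac{r^2}{4K^2}\right].
\label{guerra}
\end{equation}
For $h\neq0$ the minimizer $r=K^2q$ is unique, and $q=\Ez\tanh^2(h+\sqrt r\,z)$ \cite{TalBook}. Equality holds in (\ref{guerra}), and the state is RS with overlap $q$, if and only if \cite{Ton,L1}
\begin{equation}
K^2\,\Ez\sech^4(h+\sqrt r\,z)\leq1 .
\label{AT}
\end{equation}
Otherwise the support of the Parisi measure is a nondegenerate interval \cite{L3}.

\medskip\noindent
(R3) The function $D_0(K)=f(K,0)-\ln2-K^2/4$ is continuously differentiable, and it is concave as a function of $K^2$ \cite{AC}. For $|K|\leq1$, $D_0$ and $Q$ vanish \cite{ALR}. For $|K|>1$, $D_0<0$, $Q>0$, and replica symmetry is broken \cite{Ton,L2}.

\medskip\noindent
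(R4) For $H=0$ and $K>0$, Chen's formula \cite{Chen} is
\begin{equation}
F(K)=\max_m\left[f(K,j_0Km)-\frac{j_0Km^2}{2}\right],
\label{chen}
\end{equation}
and the magnetization concentrates on the maximizers $m$. For $h\neq0$ one has $f(K,h)-f(K,0)<\min(1,1/K)\,h^2/2$, and the ratio of the two sides tends to $1$ as $h\to0$. See \cite{DK} for $K\leq1$ and \cite{Pei} for $K>1$.

\medskip
We set $H=0$ until the last part of section 4. For $K\leq0$ the bias is antiferromagnetic, and $F(K)=f(K,0)$ with $m=0$. Indeed, dropping the bias gives the upper bound. Jensen's inequality gives the lower bound, since the mean square magnetization of the unbiased model is $1/N$. With $K_c=1/j_0$, (R4) now yields
\begin{equation}
\begin{array}{lll}
D(K)>D_0(K),\quad & m\neq0,\quad & \mbox{if } j_0>1 \mbox{ and } K>K_c,\\
D(K)=D_0(K), & m=0, & \mbox{otherwise.}
\end{array}
\label{cases}
\end{equation}
In the first case an equilibrium is ferromagnetic (F). In the second case it is paramagnetic (P) if $|K|\leq1$, and a spin glass (SG) if $|K|>1$.

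At a first-order transition, equilibria of different volumes coexist. If the equilibrium at a transition is unique and has $m=0$, then $K$ and $m$ are continuous there, because limits of maximizers are maximizers.

\section{Bounds at fixed volume}

In this section $j_0>1$, and we write $\kappa=j_0K$. We begin with a consequence of Nishimori's gauge symmetry \cite{Nish}. Let $P_\lambda$ be the law of the couplings obtained by drawing uniform signs $\sigma_i$, and then giving $J_{ij}/J$ the mean $\lambda\sigma_i\sigma_j/N$ and the variance $1/N$. Then
\[
dP_K/dP_0=2^{-N}e^{-(N-1)K^2/4}Z_N(K).
\]
Since $Z_N$ is gauge invariant, its disorder averages may be taken under $P_{j_0}$. Thus $D(j_0)-D(K)$ is the limiting relative entropy per spin of $P_{j_0}$ with respect to $P_K$, and
\begin{equation}
D(K)\leq D(j_0)\qquad\mbox{for all }K.
\label{nish}
\end{equation}

Next, $D(K)>0$ for $K_c<K\leq j_0$. For $K\leq1$ this follows from (\ref{cases}). For $1<K\leq j_0$, display the bias as a subscript. By (\ref{chen}), $D$ is nondecreasing in the bias, so (\ref{nish}) and (\ref{cases}) give $D_{j_0}(K)\geq D_K(K)\geq D_K(1)>0$.

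On this interval the RS expression is exact,
\begin{equation}
\fl D(K)=\max_{h\geq0}\,\min_{r\geq0}\left[\psi(h,r)+\frac{r^2}{4K^2}-\frac{h^2}{2\kappa}\right],\qquad K_c<K\leq j_0 .
\label{RS}
\end{equation}
To see this, note that (\ref{guerra}) and (\ref{chen}) make the right side an upper bound. Since $R(K,0)\leq0<D(K)$, its maximum is attained at some $h>0$. The minimizing $r$ is unique there, so $R$ is differentiable in $h$, and $h=\kappa M(h)$ with $M(x)=\Ez\tanh(x+\sqrt r\,z)$.

The derivative $M'$ is a convolution of even log-concave functions, so it decreases on $x\geq0$. As $M(0)=0$, we get $M'(h)\leq M(h)/h=1/\kappa$, and
\[
K^2\,\Ez\sech^4(h+\sqrt r\,z)\leq K^2M'(h)\leq K/j_0\leq1 .
\]
(A related estimate appears in \cite{L1}.) By (R2), Guerra's bound is an equality at this $h$, which proves (\ref{RS}). Every maximizer in (\ref{chen}) then also maximizes (\ref{RS}), and so describes an RS state.

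For a lower bound, we insert $\ln\cosh x\geq x^2/2-x^4/12$ into (\ref{RS}). If $K<1$, the minimization over $r$ gives
\[
R(K,h)\geq\frac{h^2}{2}-\frac{1+2K^2}{12(1-K^2)}\,h^4 .
\]
Maximizing over $h$, we find
\begin{equation}
4D(K)\geq\frac{3(1-K^2)}{K^2(1+2K^2)}\,(K-K_c)^2,\qquad K_c<K<1 .
\label{lower}
\end{equation}
As $K\downarrow K_c$, the coefficient tends to
\begin{equation}
L=\frac{3j_0^2(j_0^2-1)}{j_0^2+2}.
\end{equation}

We now show that this local coefficient bounds $D$ globally. A truncated power series is not sufficient for this purpose, and we construct instead a supersolution of the heat equation. Let
\[
I(m)=\int_0^m\artanh x\,dx\geq\frac{m^2}{2}+\frac{m^4}{12},
\]
and define, for $\rho\geq0$,
\begin{equation}
\fl r=\rho+\rho^2+\frac{\rho^3}{3},\qquad
u(h,r)=\max_{|m|\leq1}\left[hm-I(m)-\frac{\rho m^2}{2}\right]+\frac{\rho}{2}+\frac{\rho^2}{4}.
\end{equation}
The maximizer solves $h=\artanh m+\rho m$, so $u$ is smooth, $\partial_hu=m$, and $u(h,0)=\ln\cosh h$. Put $y=1-m^2$. Since $dr/d\rho=(1+\rho)^2$, we have
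\begin{equation}
\fl 2\partial_ru-\partial_h^2u=\frac{\rho+y}{(1+\rho)^2}-\frac{y}{1+\rho y}=\frac{\rho\,m^4}{(1+\rho)^2(1+\rho y)}\geq0 .
\end{equation}
These derivatives are bounded, so $\Ez u(h+\sqrt s\,z,r-s)$ is nonincreasing in $s\in[0,r]$. Comparing the two ends gives $\Ez\ln\cosh(h+\sqrt r\,z)\leq u(h,r)$, that is,
\begin{equation}
\psi(h,r)\leq\max_{m}\left[hm-\frac{(1+\rho)m^2}{2}-\frac{m^4}{12}\right]-\frac{\rho^2}{4}-\frac{\rho^3}{6}.
\end{equation}

We use this trial value of $r$ in (\ref{RS}), and maximize first over $h$ and then over $m$. For every $\rho\geq0$,
\begin{equation}
D(K)\leq\frac34(\kappa-1-\rho)^2-\frac{\rho^2}{4}-\frac{\rho^3}{6}+\frac{j_0^2r^2}{4\kappa^2}.
\label{trial}
\end{equation}
Now choose $\rho=3(\kappa-1)/(j_0^2+2)$, so that $\kappa-1-\rho=(j_0^2-1)\rho/3$. For $K\leq j_0$ we have $\kappa\leq j_0^2$, and hence $\rho\leq j_0^2-1$. It follows that
\[
r/\rho=1+\rho+\rho^2/3\leq1+\rho+(j_0^2-1)\rho/3=\kappa .
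\]
The last term of (\ref{trial}) is therefore at most $j_0^2\rho^2/4$, and
\[
D(K)\leq\frac{(j_0^2-1)(j_0^2+2)}{12}\,\rho^2-\frac{\rho^3}{6}.
\]
In terms of $K$, this is
\begin{equation}
\fl 4D(K)\leq L\,(K-K_c)^2-\frac{18j_0^3}{(j_0^2+2)^3}\,(K-K_c)^3,\qquad K_c<K\leq j_0 .
\label{upper}
\end{equation}
Together with (\ref{nish}), it gives $4D(K)<L(K-K_c)^2$ for all $K>K_c$. By (\ref{lower}), the constant $L$ cannot be lowered.

\section{Exact solution}

\noindent\textit{The border between the paramagnet and the spin glass.}
Let $j_0\leq1$, so that $D=D_0$, and suppose that $a\neq0$. Since $\Psi(K)-\Psi(-K)=aK/b$ and $\Psi'(0)\neq0$, every equilibrium has the sign of $a$. On that half-line, (R3) shows that $\Psi$ is a concave function of $K^2$ plus the strictly concave term $|a|\sqrt{K^2}/2b$. The equilibrium is therefore unique. By (R1), it is the only solution with $aK>0$ of the equation of state
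\begin{equation}
t=a/K+b\,[1-Q(K)] .
\end{equation}
For $t\geq b+|a|$ the solution is $K=a/(t-b)$, which is paramagnetic. For lower $t$ it has $|K|>1$. Hence, \textit{for $j_0\leq1$ and $a\neq0$, the P--SG transition is continuous and lies at}
\begin{equation}
t=b+|a| ,
\label{PSG}
\end{equation}
\textit{and the volume has no jump at any temperature, however strong the elastic coupling.}

For $a=0$, the equilibrium is $K=0$ if $t>b$, and every $K\in[-1,1]$ is an equilibrium if $t=b$. If $t<b$, glasses with couplings $\pm K$, $|K|>1$, coexist.

\medskip
\noindent\textit{The ferromagnetic region.}
Let $j_0>1$ and fix $t$. Suppose that $K_1$ and $K_2$ are equilibria at $a_1<a_2$. Adding the two optimality inequalities gives $(a_2-a_1)(K_2-K_1)\geq0$, so $K_1\leq K_2$. Also, the equilibria tend to $\pm\infty$ as $a\to\pm\infty$. There is thus a threshold $a_F(t)$ such that all equilibria are ferromagnetic for $a>a_F$, and none is for $a<a_F$. Taking limits from both sides, we find equilibria $K_-\leq K_c\leq K_+$ at $a=a_F$.

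For $a<a_F$, the maximum of $\Psi$ is attained where $D=D_0$. Since $D\geq D_0$ everywhere, the equilibria are then those of the model with $j_0=0$, which we have just described. It remains to find $a_F$.

We first decide when a paramagnetic point $K_0\in[-1,K_c]$ is an equilibrium. We have $D(K_0)=D'(K_0)=0$; at the two ends of the interval this follows from (R3) and section 3. Stationarity therefore requires $a=(t-b)K_0$, and in that case
\begin{equation}
\fl 4\,[\Psi(K)-\Psi(K_0)]=4D(K)-\tau(K-K_0)^2,\qquad \tau=(t-b)/b .
\label{diff}
\end{equation}
As $D$ takes positive values, we need $\tau>0$. Expression (\ref{diff}) is then negative for $K\leq K_c$, $K\neq K_0$. By (\ref{nish}), it is smaller at any $K>j_0$ than at $K=j_0$. Consequently, $K_0$ is an equilibrium if and only if $a=(t-b)K_0$ and
\begin{equation}
\tau\geq\Lambda(K_0):=\sup_{K_c<K\leq j_0}\frac{4D(K)}{(K-K_0)^2}.
\label{Lambda}
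\end{equation}

By (\ref{lower}) and (\ref{upper}), $\Lambda(K_c)=L$, and this supremum is not attained. For $K_0<K_c$, the ratio in (\ref{Lambda}) is continuous on $[K_c,j_0]$ and vanishes only at $K_c$, so the supremum is attained and positive. It follows that $\Lambda$ is strictly increasing on $[-1,K_c]$ and continuous on $[-1,K_c)$. Being a supremum of continuous increasing functions, it is also left-continuous at $K_c$. We define two temperatures $b<t_e<t_{tc}$ by
\begin{equation}
t_e=b\,[1+\Lambda(-1)],\qquad t_{tc}=b\,(1+L),
\end{equation}
and consider three ranges of $t$.

\medskip
\noindent\textit{The para-ferromagnetic border and the tricritical point.}
For $t\geq t_{tc}$ and $a=(t-b)K_c$, expression (\ref{diff}) with $K_0=K_c$ is negative at every $K\neq K_c$. Thus $K_c$ is the only equilibrium. At larger $a$ the equilibria are at least $K_c$, and $K_c$ is no longer stationary, so they are ferromagnetic. At smaller $a$ they are at most $K_c$. Hence $a_F=(t-b)/j_0$, and \textit{the P--F transition is continuous along}
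\begin{equation}
t=aj_0+b,\qquad a\geq a_{tc}=\frac{3bj_0(j_0^2-1)}{j_0^2+2}.
\label{PF}
\end{equation}

For $t_e\leq t<t_{tc}$, there is exactly one $K_0\in[-1,K_c)$ with $\Lambda(K_0)=\tau$. At $a=(t-b)K_0$, this paramagnet coexists with the ferromagnetic states that attain the supremum in (\ref{Lambda}). By the monotonicity in $a$, this value is $a_F$. The equation $\Lambda(K_0)=\tau$ says that $K_0$ is the minimum of $K-2\sqrt{D(K)/\tau}$ over $[K_c,j_0]$. Hence \textit{for $t_e\leq t<t_{tc}$ the P--F transition is of first order, and lies at}
\begin{equation}
a_F(t)=\min_{1/j_0\leq K\leq j_0}\left[(t-b)K-2\sqrt{b\,(t-b)D(K)}\right].
\label{first}
\end{equation}
Here $D$ is given by (\ref{RS}), so the whole line is determined by one-dimensional Gaussian integrals.

The point $(a_{tc},t_{tc})$ is therefore the true tricritical point, and the only point at which the P--F transition changes its order. Its pressure, $k(a_{tc}-1)/\gamma$, agrees with the value predicted in \cite{LSY}.

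Our bounds also describe its neighbourhood. With $\delta=K-K_c$, they show that $\sqrt L\,\delta-2\sqrt{D(K)}$ lies between two positive multiples of $\delta^2$ on $[K_c,j_0]$. Inserting this into (\ref{first}), we see that $(t-b)/j_0-a_F$ is of order $(t_{tc}-t)^2$, and that the minimizers have $\delta$ of order $t_{tc}-t$. The volume jump thus vanishes linearly.

\medskip
\noindent\textit{The border between the spin glass and the ferromagnet.}
For $t<t_e$, condition (\ref{Lambda}) fails for every $K_0$, and there is no paramagnetic equilibrium at any pressure. The two equilibria at $a_F$ must then satisfy $K_-<-1$ and $K_+>K_c$. Comparing $K_-$ with $-K_-$ gives
\[
0\geq\Psi(|K_-|)-\Psi(K_-)=D(|K_-|)-D_0(|K_-|)+a_F|K_-|/b .
\]
By (\ref{cases}), this forces $a_F<0$. Hence \textit{for $t<t_e$ there is a first-order SG--F transition at a negative value $a_F(t)$}. It is the unique solution of
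\begin{equation}
\max_{K\leq-1}\Psi(K)=\max_{K\geq K_c}\Psi(K),
\label{SGF}
\end{equation}
since the left side strictly decreases with $a$ and the right side strictly increases. The solution is continuous in $t$, and it equals $b-t_e$ at $t=t_e$, where $K_0=-1$.

For $t>t_e$, the paramagnet occupies the interval $b-t\leq a<a_F(t)$, and the spin glass occupies $a<b-t$, with the continuous transition (\ref{PSG}) between them. Therefore \textit{the P--SG line terminates on the first-order line at the critical end point}
\begin{equation}
(a_e,t_e)=\left(-b\Lambda(-1),\;b+b\Lambda(-1)\right).
\label{end}
\end{equation}

The situation is different for $a>0$. Wherever $a_F(t)$ is positive, it equals $(t-b)K_0$ with $K_0$ nondecreasing in $t$, so it is strictly increasing. For $j_0>1$, cooling at fixed $a>0$ thus crosses a single border, from P to F, and the system stays ferromagnetic at all lower temperatures. At $j_0=1$ the equilibrium is unique and has $m=0$. Hence \textit{for $a>0$ and $t<a+b$, the SG--F border is the line $j_0=1$, and the transition across it is continuous}. This replaces the re-entrant curve $t_{c3}$ of \cite{LSY}.

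\medskip
\noindent\textit{The de Almeida-Thouless line.}
By (R2), a ferromagnetic equilibrium is RS exactly when (\ref{AT}) holds at $h=j_0Km$, which is the stability condition of \cite{LSY}. If $t>b$ and $a=j_0(t-b)$, then $\Psi(K)=D(K)-\tau(K-j_0)^2/4$ up to a constant, and (\ref{nish}) makes $K=j_0$ the only equilibrium. This is the Nishimori line of the compressible model. By monotonicity, $K\leq j_0$ at smaller $a$. For $a>0$, every ferromagnetic equilibrium with $t\geq b+a/j_0$ is therefore RS.

In a field, the line of equality in (\ref{AT}) need not be reached at all. Take $j_0=0$ and $H\geq0$, and let $\eta=H/J=th$. The problem depends only on the ratios of $a$, $t$ and $\eta$ to $b$, so we set $b=1$. We assume $0<2a\leq t\leq\epsilon$, with $\epsilon\leq1/20$ a sufficiently small absolute constant. The letters $c$ and $C$ denote positive absolute constants.

The equilibria maximize $\Phi=tf(K,h)-\xi^2/4+a\xi/2$. They have $K>0$ and satisfy
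\begin{equation}
\partial_Kf=(\xi-a)/2 .
\label{stat}
\end{equation}
Choosing $r=K^2$ in (\ref{guerra}) gives
\begin{equation}
f(K,h)\leq\Ez\ln2\cosh(h+Kz)\leq\ln2+h+K,
\label{q1}
\end{equation}
so $\partial_Kf\leq1$ by convexity. For lower bounds we have $f\geq h$ and $f(K,h)\geq f(K,0)\geq K/2$. The last one follows by aligning each spin in turn with the field of the preceding ones, which gives $\frac23\sqrt{2/\pi}\,K$.

First let $\eta\leq1/8$. At $\xi=1$ we have $\Phi\geq1/4$, while (\ref{q1}) gives $\Phi\leq t\ln2+1/8+(1+a/2)\xi$ for all $\xi>0$. Every equilibrium therefore has $\xi\geq1/12$, and in particular $K>1$.

Next let $\eta\geq1/8$, and consider an equilibrium with $K\geq1$. Then $a\leq\xi/2$, and (\ref{stat}) gives $\xi/4\leq\partial_Kf\leq1$. By convexity and (\ref{q1}),
\[
tK^2/4\leq K\partial_Kf\leq f(2K,h)-h\leq\Ez\ln\left(1+e^{-2h-4Kz}\right).
\]
The logarithm is at most $e^{-h}$ if $4K|z|\leq h$, and at most $(1+4K|z|)(4K|z|/h)^3$ otherwise. Its average is thus at most $e^{-h}+CK^4/h^3$. Dividing by $tK^2$, we obtain
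\begin{equation}
\frac14\leq\frac{e^{-\eta/t}}{t}+C\,\frac{\xi^2}{\eta^3}.
\end{equation}
The first term is below $1/8$ for small $\epsilon$, so $\eta^3\leq8C\xi^2\leq128C$.

Combining the two cases, every equilibrium with $K\geq1$ has $\xi\geq c$ and $\eta\leq C$. Such a state cannot be RS. For $h=0$ this is (R3). For $h>0$, an RS state would have $1-q^2=t-a/K<t$, by (R1) and (\ref{stat}), and hence $q\geq1/4$. Since $h/K=\eta/\xi$ is bounded, the variable $h+K\sqrt q\,z$ would have density at least $c/K$ on $[-1,1]$. The left side of (\ref{AT}) would then be at least a constant times $K\geq c/\epsilon$, which exceeds $1$ for small $\epsilon$.

There are thus only two kinds of equilibria. Those with $K<1$ satisfy (\ref{AT}) strictly, and they occur at large fields. Those with $K\geq c/t$ break replica symmetry, and they occur at small fields. The sets of fields at which each kind occurs are closed and cover $[0,\infty)$, so they intersect. Restoring $b$, we conclude that \textit{for $j_0=0$ and $0<2a\leq t\leq\epsilon b$, the field drives a first-order transition from a glass with full replica symmetry breaking to a strictly stable paramagnet, and no equilibrium lies on the AT line}.

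\section{Conclusions}

Table \ref{tab} lists the exact zero-field boundaries. For $j_0\leq1$, two critical lines and a first-order line meet at $(a,t)=(0,b)$. When $j_0$ exceeds $1$, this point splits into a tricritical point and a critical end point, joined by the first-order line (\ref{first}). Both return to $(0,b)$ as $j_0\downarrow1$, since $0<\Lambda(-1)<L\to0$. The end point lies at $a<0$, where the linear dependence of the exchange on the volume has reversed its sign in the paramagnet.

\begin{table}[h]
\caption{\label{tab}Zero-field phase boundaries of the compressible SK model.}
\begin{center}
\begin{tabular}{llll}
\br
Range & Phases & Border & Transition\\
\mr
$j_0\leq1$, $a\neq0$ & P--SG & $t=b+|a|$ & continuous\\
$j_0\leq1$, $t<b$ & SG--SG & $a=0$ & first order\\
$j_0>1$, $t\geq t_{tc}$ & P--F & $t=aj_0+b$ & continuous\\
$j_0>1$, $t_e\leq t<t_{tc}$ & P--F & equation (\ref{first}) & first order\\
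$j_0>1$, $t<t_e$ & SG--F & equation (\ref{SGF}) & first order\\
$j_0>1$, $t>t_e$ & P--SG & $t=b-a$ & continuous\\
$a>0$, $t<a+b$ & SG--F & $j_0=1$ & continuous\\
\br
\end{tabular}
\end{center}
\end{table}

As an illustration, take the values $a=3/2$ and $b=1/2$ used in \cite{LSY}. The spin glass fills exactly the region $j_0\leq1$, $t<2$. The condition $a\geq a_{tc}$ becomes $(j_0-2)(j_0^2+j_0+1)\leq0$, so the P--F transition is continuous along $t=(1+3j_0)/2$ for $1<j_0\leq2$. For $j_0>2$ it is of first order and occurs strictly above this line.

These results support the elastic mechanism proposed in \cite{LSY} for the mixed hydrogen-bonded crystals. For $a>0$ and in zero field, compressibility can make the ordering transition discontinuous, but not the glass transition. Neither pressure nor temperature can then turn the glass into a ferromagnet. We have not treated the two-sublattice version of the model. We have also not excluded further jumps of the volume between two ferromagnetic states; such jumps would not alter any border in table \ref{tab}.

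\section*{References}
\begin{thebibliography}{99}
\bibitem{LSY} Liarte D B, Salinas S R and Yokoi C S O 2009 \textit{J. Phys. A: Math. Theor.} \textbf{42} 205002 (arXiv:0809.2084)
\bibitem{SK} Sherrington D and Kirkpatrick S 1975 \textit{Phys. Rev. Lett.} \textbf{35} 1792
\bibitem{AT} de Almeida J R L and Thouless D J 1978 \textit{J. Phys. A: Math. Gen.} \textbf{11} 983
\bibitem{Domb} Domb C 1956 \textit{J. Chem. Phys.} \textbf{25} 783
\bibitem{BH} Bergman D J and Halperin B I 1976 \textit{Phys. Rev. B} \textbf{13} 2145
\bibitem{MCN} Marshall A H, Chakraborty B and Nagel S R 2006 \textit{Europhys. Lett.} \textbf{74} 699
\bibitem{Guerra} Guerra F 2003 \textit{Commun. Math. Phys.} \textbf{233} 1
\bibitem{Tal} Talagrand M 2006 \textit{Ann. Math.} \textbf{163} 221
\bibitem{Chen} Chen W-K 2014 On the mixed even-spin Sherrington-Kirkpatrick model with ferromagnetic interaction \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50} 63 (arXiv:1105.2604)
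\bibitem{AC} Auffinger A and Chen W-K 2016 The Legendre structure of the Parisi formula \textit{Commun. Math. Phys.} \textbf{348} 751 (arXiv:1510.03414)
\bibitem{L1} Lopatto P 2026 Replica symmetry up to the de Almeida-Thouless line in the Sherrington-Kirkpatrick model, arXiv:2604.11921
\bibitem{L2} Lopatto P 2026 Full replica symmetry breaking in the Sherrington-Kirkpatrick model, arXiv:2607.11756
\bibitem{L3} Lopatto P 2026 Parisi measure of the Sherrington-Kirkpatrick model with external field, arXiv:2610.00127
\bibitem{DK} Dey P S and Kang T 2026 Fluctuations of the free energy of the Sherrington-Kirkpatrick model with ferromagnetic interaction, arXiv:2608.25362
\bibitem{Pei} Pei Y R 2026 Vertical and reentrant ferromagnetic boundaries below the Nishimori point, arXiv:2609.37479
\bibitem{Toul} Toulouse G 1980 \textit{J. Physique Lett.} \textbf{41} L447
\bibitem{Pan} Panchenko D 2008 \textit{Electron. Commun. Probab.} \textbf{13} 241
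\bibitem{TalBook} Talagrand M 2011 \textit{Mean Field Models for Spin Glasses} vol I (Berlin: Springer) section 1.3
\bibitem{Ton} Toninelli F L 2002 \textit{Europhys. Lett.} \textbf{60} 764
\bibitem{ALR} Aizenman M, Lebowitz J L and Ruelle D 1987 \textit{Commun. Math. Phys.} \textbf{112} 3
\bibitem{Nish} Nishimori H 2001 \textit{Statistical Physics of Spin Glasses and Information Processing} (Oxford: Oxford University Press) chapter 4
\end{thebibliography}

\end{document}
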